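\documentclass{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{A short proof of stability for the $C^*$-algebra of twisted CCR.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Proskurin and Samoilenko proved that the universal $C^*$-algebra
$\mathbf{A}_{\mu}$ of the twisted canonical commutation relations is
isomorphic to $\mathbf{A}_0$ for all $\mu\in(-1,1)$, and that its Fock
representation is faithful. We derive both statements from one short
argument. Orthogonalizing the generators gives a surjection
$\mathbf{A}_0\to\mathbf{A}_{\mu}$, and a Poisson kernel shows that its
composition with the Fock representation is injective. The only tools are
the polar decomposition, continuous functional calculus and geometric series.
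\end{abstract}

\section*{Introduction}
When the defining relations of a $*$-algebra contain a parameter, one wants
to know whether the universal $C^*$-algebra depends on it, and whether some
concrete representation of this $C^*$-algebra is faithful. These questions
have been much studied for two deformations of the canonical commutation
relations (CCR):
\begin{itemize}
\item the $q_{ij}$-CCR of M. Bo\.zejko and R. Speicher (see \cite{bs}),
\[
a_i^*a_j=\delta_{ij}1+q_{ij}a_ja_i^*,\quad i,j=1,\ldots,d;
\]
\item the twisted CCR, or TCCR, of W. Pusz and S.L. Woronowicz
(see \cite{pw}),
\begin{equation}\label{tccr}
\begin{aligned}
a_i^*a_i&=1+\mu^2a_ia_i^*-(1-\mu^2)\sum_{k<i}a_ka_k^*,\quad i=1,\ldots,d,\\
a_i^*a_j&=\mu a_ja_i^*,\ i\ne j,\qquad a_ja_i=\mu a_ia_j,\ i<j.
\end{aligned}
\end{equation}
\end{itemize}

For small coefficients the first family gives the Cuntz-Toeplitz algebra
(see \cite{jsw}). For the second, D. Proskurin and Yu. Samoilenko \cite{ps}
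showed that the universal $C^*$-algebra $\mathbf{A}_{\mu}$, $-1<\mu<1$, has a
faithful Fock representation and is isomorphic to $\mathbf{A}_0$. We write
$s_i$ for the generators of $\mathbf{A}_0$, so that its relations are
\begin{equation}\label{zero}
s_i^*s_j=\delta_{ij}\Bigl(1-\sum_{k<i}s_ks_k^*\Bigr),\qquad
s_js_i=0,\ i<j.
\end{equation}

The proof in \cite{ps} builds homomorphisms in both directions, and its
longest part checks that certain multiple series in the $s_i$ satisfy
(\ref{tccr}). Faithfulness is a separate argument, based on the list of
irreducible representations and the nuclearity of the Toeplitz algebra.
The shortest other proof known to us, written for $0<\mu<1$, is due to
J.H. Hong and W. Szyma\'nski \cite[Sec.~3]{hs2}. They identify
$\mathbf{A}_{\mu}$ with an iterated quantum double suspension. This uses the
known case $d=1$, the universal property of the suspension, a pair of mutually
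inverse homomorphisms and the Wold decomposition. Their criterion of
faithfulness then comes from the ideal theory of graph algebras. The odd
quantum spheres, which are quotients of the algebras $\mathbf{A}_{\mu}$, have
been treated by groupoids \cite{sheu}, graph algebras \cite{hs1} and
conditional expectations \cite{da}.

The proof below constructs no inverse homomorphism, and it neither
decomposes nor classifies representations. It rests on the diagram
\[
\mathbf{A}_0\xrightarrow{\ \varphi\ }\mathbf{A}_{\mu}
\xrightarrow{\ \pi_{\mu}\ }B(\mathcal{F}),
\]
where $\pi_{\mu}$ is the Fock representation. In Sec.~1 we obtain a surjective
$\varphi$. In Sec.~2 we see that the composition is $\pi_0$ and that $\pi_0$ is
injective. Then both arrows are injective, which is the whole theorem. All
$\mu\in(-1,1)$ are treated together, and no result of the cited papers is
assumed.

\begin{remark}
The homomorphism $\varphi$ and the series (\ref{series}) are those of
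\cite{ps}. Our Proposition~\ref{gen} is Proposition~2 of that paper, with
common kernels in place of the induction on $d$. Passing from a surjection to
an isomorphism by a uniqueness theorem is a familiar pattern for graph
algebras. The operator $K$ of Sec.~2 is the adjoint of G. Popescu's Poisson
kernel \cite{pop}, which was adapted to relations of the type $s_js_i=0$ in
\cite{bdz}. Our contribution is to use this kernel in place of both the
converse construction and the representation theory.
\end{remark}

All algebras and $*$-homomorphisms are unital, and $C^*$-algebras are regarded
as algebras of Hilbert space operators. By definition, $\mathbf{A}_{\mu}$ is
generated by a solution of (\ref{tccr}) that can be sent to any other bounded
solution by a homomorphism. It exists because (\ref{tccr}) gives
$\|a_i\|^2\le1+\mu^2\|a_i\|^2$. We put $\mathbb{N}=\{0,1,\ldots\}$ and, for
$n\in\mathbb{N}^d$, write $a^n=a_1^{n_1}\cdots a_d^{n_d}$ and
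$|n|=n_1+\cdots+n_d$.

We also use Wick ordering: modulo (\ref{tccr}), every $*$-polynomial is a
linear combination of the monomials $a^m(a^n)^*$. Indeed, rewriting a factor
$a_i^*a_j$ by (\ref{tccr}) lowers the number of pairs in which a starred letter
precedes an unstarred one. When no such pair is left, the last relation sorts
the indices.

\section{Partial isometries for $\mu$-CCR.}
If operators $t_1,\ldots,t_d$ satisfy (\ref{zero}), then $t_it_i^*t_i=t_i$, so
they are partial isometries with orthogonal ranges. Hence
$\sum_it_it_i^*\le1$, and the maps
\[
\Phi_j(x)=\sum_{i\le j}t_ixt_i^*,\quad j=0,\ldots,d,
\]
are contractions.

We obtain such a family from any solution $a_1,\ldots,a_d\in B(H)$ of
(\ref{tccr}) by orthogonalizing the ranges. Let $P_i$ be the projection onto
\[
H_i=\ker a_1^*\cap\cdots\cap\ker a_i^*,\qquad H_0=H.
\]
Put $b_i=a_iP_{i-1}$, and let $b_i=t_i|b_i|$ be the polar decomposition.

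\begin{proposition}\label{gen}
The operators $t_1,\ldots,t_d$ satisfy (\ref{zero}) and generate the same
$C^*$-algebra as $a_1,\ldots,a_d$.
\end{proposition}
\begin{proof}
For $k<j$ we have $a_k^*a_j=\mu a_ja_k^*$ and $a_k^*a_j^*=\mu a_j^*a_k^*$, so
$\ker a_k^*$ reduces $a_j$. Thus $P_i$ commutes with $a_j$ for $i<j$.
Multiplication by $P_{i-1}$ removes the sum from the first relation of
(\ref{tccr}) and leaves
\begin{equation}\label{one}
b_i^*b_i=P_{i-1}+\mu^2b_ib_i^*.
\end{equation}
Therefore $\ker b_i=H_{i-1}^{\perp}$, while $b_i^*=a_i^*P_{i-1}$ has kernel
$H_{i-1}^{\perp}\oplus H_i$. This means that $t_i^*t_i=P_{i-1}$ and
$t_it_i^*=P_{i-1}-P_i$. So $P_i=1-\sum_{k\le i}t_kt_k^*$, and for $i<j$ the
range of $t_i$ is orthogonal to $H_{j-1}$, which is the initial space of $t_j$
and contains its range. These are the relations (\ref{zero}). By (\ref{one}),
$b_i^*b_i$ agrees with $1+\mu^2b_ib_i^*$ on $H_{i-1}$, so
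\begin{equation}\label{rec}
b_i=a_iP_{i-1},\qquad t_i=b_i(1+\mu^2b_ib_i^*)^{-1/2},\qquad
P_i=P_{i-1}-t_it_i^*.
\end{equation}
This recursion starts from $P_0=1$ and shows that $t_i\in C^*(a_1,\ldots,a_d)$.

Now we recover $a_j$. For $i<j$ we have $a_jb_i=\mu b_ia_j$ and
$b_i^*a_j=\mu a_jb_i^*$. Hence $a_j$ commutes with $b_ib_i^*$, and (\ref{rec})
gives $t_i^*a_j=\mu a_jt_i^*$. It follows that
\[
a_j=\Bigl(P_{j-1}+\sum_{i<j}t_it_i^*\Bigr)a_j=b_j+\mu\Phi_{j-1}(a_j).
\]
Also, by (\ref{one}),
\[
b_jb_j^*=t_j(b_j^*b_j)t_j^*=t_jt_j^*+\mu^2t_j(b_jb_j^*)t_j^*.
\]
Since $|\mu|<1$, both equations are solved by norm convergent geometric
series. With $b_j=(b_jb_j^*)^{1/2}t_j$ we get
\begin{equation}\label{series}
a_j=\sum_{k=0}^{\infty}\mu^k\Phi_{j-1}^k(b_j),\qquad
b_j=\Bigl(\sum_{k=1}^{\infty}\mu^{2(k-1)}t_j^kt_j^{*k}\Bigr)^{1/2}t_j.
\end{equation}
So $a_j\in C^*(t_1,\ldots,t_d)$.
\end{proof}

Applied to the generators of $\mathbf{A}_{\mu}$, the proposition gives a
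surjective homomorphism
\[
\varphi\colon\mathbf{A}_0\to\mathbf{A}_{\mu},\qquad\varphi(s_i)=t_i.
\]
Note that, by (\ref{rec}), the passage from the $a_i$ to the $t_i$ commutes
with homomorphisms.

\section{Fock representation and stability.}
The Fock representation is the one with a cyclic unit vector $\Omega$
annihilated by all $a_i^*$. Wick ordering determines the state of $\Omega$, so
this representation is unique up to unitary equivalence. We recall its usual
model (see \cite{pw}). Define operators on $l_2(\mathbb{N})$ by
\[
Qe_k=\mu^ke_k,\qquad We_k=(1+\mu^2+\cdots+\mu^{2k})^{1/2}e_{k+1},
\]
where $0^0=1$. On $\mathcal{F}=l_2(\mathbb{N})^{\otimes d}=l_2(\mathbb{N}^d)$ put
\[
\pi_{\mu}(a_i)=Q^{\otimes(i-1)}\otimes W\otimes1^{\otimes(d-i)},\qquad
\Omega=e_0^{\otimes d}.
\]
The second line of (\ref{tccr}) holds because $Q=Q^*$ and $QW=\mu WQ$. The
first holds because $W^*W=1+\mu^2WW^*$ and $(1-\mu^2)WW^*=1-Q^2$, which makes
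the sum telescope. Clearly $\pi_{\mu}(a_i^*)\Omega=0$, and
$\pi_{\mu}(a^n)\Omega$ is a nonzero multiple of the basis vector $e_n$, so
$\Omega$ is cyclic.

For $\mu=0$ the operators $Q$ and $W$ become the projection $E$ onto
$\mathbb{C}e_0$ and the unilateral shift $S$. We write
\[
T_i=\pi_0(s_i)=E^{\otimes(i-1)}\otimes S\otimes1^{\otimes(d-i)}.
\]

\begin{proposition}\label{inj}
The representation $\pi_0$ is isometric.
\end{proposition}
\begin{proof}
Let $\mathbf{A}_0\subset B(H)$, and let $\Phi(x)=\sum_{i=1}^ds_ixs_i^*$. Fix
$0<r<1$, put $D=(1-r^2\Phi(1))^{1/2}$, and define
\[
K\colon\mathcal{F}\otimes H\to H,\qquad K(e_n\otimes\xi)=r^{|n|}s^nD\xi.
\]
This operator is bounded since $\sum_nr^{2|n|}<\infty$. A product of the $s_i$
vanishes unless its indices are nondecreasing, so
$\Phi^k(x)=\sum_{|n|=k}s^nx(s^n)^*$ and
\[
KK^*=\sum_nr^{2|n|}s^nD^2(s^n)^*
=\sum_{k=0}^{\infty}r^{2k}\Phi^k\bigl(1-r^2\Phi(1)\bigr)=1.
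\]
Next, $T_i$ acts on the vectors $e_n$ just as $s_i$ acts on the monomials $s^n$
by left multiplication: it raises $n_i$ by one if $n_1=\cdots=n_{i-1}=0$, and
gives zero otherwise. Hence $K(T_i\otimes1)=rs_iK$. For a finite sum
$x=\sum c_{mn}s^m(s^n)^*$ these two identities give
\[
K(\pi_0(x)\otimes1)K^*=\sum c_{mn}r^{|m|+|n|}s^m(s^n)^*.
\]
The left side has norm at most $\|\pi_0(x)\|$, and the right side tends to $x$
as $r\to1$. So $\|x\|\le\|\pi_0(x)\|\le\|x\|$. By Wick ordering, such $x$ are
dense in $\mathbf{A}_0$.
\end{proof}

The two propositions combine into the main result.

\begin{theorem}
Let $-1<\mu<1$. Then $\varphi\colon\mathbf{A}_0\to\mathbf{A}_{\mu}$ is an
isomorphism, and the Fock representation $\pi_{\mu}$ of $\mathbf{A}_{\mu}$ is
faithful.
\end{theorem}
\begin{proof}
Apply the construction of Sec.~1 to the operators $\pi_{\mu}(a_i)$. If
$P_{i-1}=E^{\otimes(i-1)}\otimes1$, as is the case for $i=1$, then
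$b_i=E^{\otimes(i-1)}\otimes W\otimes1$. The weights of $W$ are positive, so
$t_i=T_i$ and $P_i=P_{i-1}-T_iT_i^*=E^{\otimes i}\otimes1$. Since the
construction commutes with $\pi_{\mu}$, we conclude that
\[
\pi_{\mu}\varphi=\pi_0.
\]
By Proposition~\ref{inj}, $\varphi$ is injective, and by Proposition~\ref{gen}
it is surjective. Finally, $\pi_{\mu}=\pi_0\varphi^{-1}$ is injective.
\end{proof}

The explicit converse, Theorem~1 of \cite{ps}, now needs no computation.

\begin{corollary}
Let $t_1,\ldots,t_d$ be any operators satisfying (\ref{zero}), and define
$a_1,\ldots,a_d$ by (\ref{series}). Then the $a_j$ satisfy (\ref{tccr}), and
the construction of Sec.~1 applied to them returns $t_1,\ldots,t_d$.
\end{corollary}
\begin{proof}
Let $\rho$ be the representation of $\mathbf{A}_0$ with $\rho(s_i)=t_i$. Apply
$\rho\varphi^{-1}$ to the identities (\ref{series}), (\ref{tccr}) and
(\ref{rec}) in $\mathbf{A}_{\mu}$.
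\end{proof}

In the notation of \cite{ps}, our $t_i$ is $\widehat{S}_i$, because $P_{i-1}$
reduces $a_i$. Expanding the powers of $\Phi_{j-1}$ turns (\ref{series}) into
the multiple series that defines $\widetilde{a}_j$ there.

\end{document}
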